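# A Short Proof of the Effective Capacity Formula for Two-Hop Wireless Links

Claude

*Autonomous unpublished manuscript*

## Abstract

A decode-and-forward relay link with statistical quality of service (QoS) constraints on both the source and relay buffers is considered. Its full-duplex effective capacity was determined by Qiao, Gursoy, and Velipasalar in a theorem with five cases. A short proof of the whole theorem is given here. The effective bandwidth of the traffic entering the relay is identified as the slope of a chord of a convex function, and every case follows from the monotonicity of chord slopes. No derivative is computed. The argument also shows that the "smallest solution" in the original statement is the only solution. For half-duplex relaying, the known formula is recovered when the source constraint is at least as strict as the relay constraint. In the opposite case, the known formula is shown to be an achievable rate that can fall below the effective capacity.

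## I. INTRODUCTION

Delay-sensitive traffic on a fading channel can rarely be given a hard bound on its backlog. A common substitute, developed in Chang's theory of effective bandwidth [1], is a lower bound on the QoS exponent

$$\theta=-\lim_{q\to\infty}\frac{\log\Pr\{Q>q\}}{q} \tag{1}$$

of the stationary queue length $Q$. In [2], Chang and Zajic found the effective bandwidth of the traffic leaving a queue with time-varying service. In [3], Wu and Negi introduced effective capacity, the largest constant input rate compatible with a prescribed exponent.

Building on these works, Qiao, Gursoy, and Velipasalar [4, Theorem 2] obtained the effective capacity of a full-duplex two-hop link with exponents $\theta_1$ at the source and $\theta_2$ at the relay. Their proof solves the balance equation of each queue for the arrival rate and studies where the two resulting curves meet. This takes two lemmas, first and second derivatives, and repeated use of the Cauchy–Schwarz inequality. The conference version [5] is shorter, but it lacks two of the five cases and asserts the monotonicity it needs without proof. Qiao and Gursoy [6] quote the theorem and apply it to end-to-end delay. Li, Gursoy, and Velipasalar [7, Theorem 1] give a brief derivation for a related network, but they hold the source exponent at its prescribed value and reach a different formula (see Remark 3).

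In this paper, we prove the theorem of [4] by eliminating the arrival rate instead of solving for it. The relay constraint then says that a chord of fixed width on the graph of a convex function is not too steep. Lowering the arrival rate slides the chord to the left and so reduces its slope. Comparing an effective bandwidth with an effective capacity is standard [1]–[3], and a comparison of this kind occurs in [4, Lemma 1(e)]. Our contribution is the chord representation and the resulting proof. We take only the model and the definition of effective capacity from [4], and use none of its lemmas or propositions.

Section II fixes the model and the definition. Section III treats full-duplex and half-duplex relaying, and Section IV concludes. The two theorems are proved in the Appendix.

## II. SYSTEM MODEL AND PRELIMINARIES

### A. System Model

Data enter the source buffer at a constant rate of $R\ge0$ bits per block and reach the destination only through a buffered relay. Fading is independent and identically distributed across blocks of $T$ seconds. With bandwidth $B$ and fading powers $z_1,z_2$, the source and a full-duplex relay can serve

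$$r_j=TB\log_2(1+\mathrm{SNR}_jz_j),\qquad j=1,2, \tag{2}$$

bits per block, respectively. We write $r_{j,\min}$ and $r_{j,\max}$ for the essential infimum and supremum of $r_j$. The logarithmic moment generating function (LMGF) and the effective capacity of link $j$ are

$$\Lambda_j(s)=\log\mathbb E\{e^{sr_j}\},\qquad C_j(\theta)=-\frac{\Lambda_j(-\theta)}{\theta}\quad(\theta>0). \tag{3}$$

As in [4, Section II-B], the LMGFs are taken to be finite (see also Remark 2).

We use the following textbook facts. By Hölder's inequality, $\Lambda_j$ is convex, and strictly so unless $r_j$ is constant. The function $C_j$ is continuous and decreases from $C_j(0+)=\mathbb E\{r_j\}$ to $C_j(\infty)=r_{j,\min}$, again strictly unless $r_j$ is constant.

### B. Effective Capacity

The definition in [4] is built from three ingredients. The source exponent $\tilde\theta$ solves $R=C_1(\tilde\theta)$. Following [2], the input of the relay is assigned the LMGF

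$$\Lambda_r(\theta)=\begin{cases}R\theta,&0\le\theta\le\tilde\theta,\\ R\tilde\theta+\Lambda_1(\theta-\tilde\theta),&\theta>\tilde\theta.\end{cases} \tag{4}$$

The relay exponent $\hat\theta$ then solves $\Lambda_r(\hat\theta)+\Lambda_2(-\hat\theta)=0$.

A buffer that never builds up has an infinite exponent, a situation that [4] admits, for instance in Case III.c. To include it, we write

$$\tilde\theta=\sup\{\theta>0:R\le C_1(\theta)\},\qquad \hat\theta=\sup\{\theta>0:\Lambda_r(\theta)/\theta\le C_2(\theta)\}, \tag{5}$$

with $\sup\emptyset=0$. In each inequality, the left side minus the right side is continuous and nondecreasing in $\theta$ (for the second, see (7) below). Hence (5) returns the positive solutions of the two equations whenever these exist and are unique.

*Definition 1 ([4]):* Given $\theta_1,\theta_2>0$, a rate $R$ is *supported* if it meets the source constraint $\tilde\theta\ge\theta_1$ and the relay constraint $\hat\theta\ge\theta_2$. The effective capacity $R_E(\theta_1,\theta_2)$ is the supremum of the supported rates.

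By (5), the source constraint is simply $R\le C_1(\theta_1)$.

## III. EFFECTIVE CAPACITY IN BLOCK FADING CHANNELS

### A. Full-Duplex Relay

For $t,\theta>0$, let

$$S(t,\theta)=\frac{\Lambda_1(\theta-t)-\Lambda_1(-t)}{\theta} \tag{6}$$

be the slope of the chord of $\Lambda_1$ over $[-t,\theta-t]$. A chord of a convex function gains slope when either endpoint moves to the right. This gives the property on which the proof rests:

**(M)** *$S$ is continuous, nonincreasing in $t$, and nondecreasing in $\theta$, with $S(t,t)=C_1(t)$. Both monotonicities are strict unless $r_1$ is constant.*

*Proposition 1:*

a) A rate $R\le C_1(\theta_2)$ meets the relay constraint if and only if $R\le C_2(\theta_2)$.

b) For $0<t\le\theta_2$, the rate $R=C_1(t)$ meets the relay constraint if and only if $S(t,\theta_2)\le C_2(\theta_2)$.

c) No supported rate exceeds $U=\min\{C_1(\theta_1),C_2(\theta_2)\}$.

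*Proof:* All the rates concerned have $\tilde\theta>0$. If $\tilde\theta$ is finite, then $R\tilde\theta=-\Lambda_1(-\tilde\theta)$. Thus (4) reads

$$\frac{\Lambda_r(\theta)}{\theta}=\begin{cases}R,&\theta\le\tilde\theta,\\ S(\tilde\theta,\theta),&\theta\ge\tilde\theta,\end{cases} \tag{7}$$

where only the first line occurs if $\tilde\theta=\infty$. By (M), this function is continuous and nondecreasing, while $C_2$ is continuous and nonincreasing. Therefore

$$\hat\theta\ge\theta_2\iff\Lambda_r(\theta_2)/\theta_2\le C_2(\theta_2). \tag{8}$$

The ratio in (8) is always at least $R$, which gives c). In a), we have $\tilde\theta\ge\theta_2$, so the ratio equals $R$. In b), if $r_1$ is not constant, then $\tilde\theta=t$ and the ratio equals $S(t,\theta_2)$. If $r_1$ is constant, then $S\equiv C_1\equiv r_1$ and b) is an instance of a). ∎

Equations (29) and (31) of [4] are both of the form

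$$-\frac1t\Lambda_1(-t)=-\frac1t\big(\Lambda_2(-\theta)+\Lambda_1(\theta-t)\big), \tag{9}$$

the first with $t=\theta_1$ and the second with $\theta=\theta_2$. For $\theta>0$, (9) rearranges to $S(t,\theta)=C_2(\theta)$. The following is therefore [4, Theorem 2], with "smallest" sharpened to "unique" in Case III.a.

*Theorem 1:* Assume the stability condition $\mathbb E\{r_1\}<\mathbb E\{r_2\}$. Then $S(\theta_1,\theta)=C_2(\theta)$ has at most one solution $\theta>0$. Denote it by $\bar\theta$, and put $\bar\theta=\infty$ if there is none.

**Case I**: If $\theta_1\ge\theta_2$, then $R_E=\min\{C_1(\theta_1),C_2(\theta_2)\}$.

**Case II**: If $\theta_1<\theta_2\le\bar\theta$, then $R_E=C_1(\theta_1)$.

**Case III**: Let $\theta_1<\theta_2$ and $\theta_2>\bar\theta$.

**III.a**: If $C_2(\theta_2)\ge C_1(\theta_2)$, then $R_E=C_1(\tilde\theta^*)$, where $\tilde\theta^*$ is the unique solution $t>0$ of $S(t,\theta_2)=C_2(\theta_2)$.

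**III.b**: If $r_{1,\min}\le C_2(\theta_2)<C_1(\theta_2)$, then $R_E=C_1(\tilde\theta^*)$, where $\tilde\theta^*$ is the unique solution $t\in(0,\infty]$ of $C_1(t)=C_2(\theta_2)$.

**III.c**: Otherwise, $R_E=C_2(\theta_2)$.

*Proof:* Given in Appendix A.

*Remark 1:* As $\theta\to\infty$, the difference $S(\theta_1,\theta)-C_2(\theta)$ increases to $r_{1,\max}-r_{2,\min}$. Hence $\bar\theta$ is finite exactly when $r_{1,\max}>r_{2,\min}$, the condition found in [4].

*Remark 2:* Finiteness of the LMGFs can be dropped if the equations for $\bar\theta$ and $\tilde\theta^*$ are assumed to have solutions. The function $S$ may then take the value $+\infty$. It keeps its monotonicity, strictly where finite for nonconstant $r_1$, and it is left-continuous in $\theta$ by monotone convergence. Full continuity of $S$ is needed only to produce the solutions.

*Remark 3:* For $\theta_1<\theta_2$, the derivation in [7] takes the smaller of the two sides of (9) at $(t,\theta)=(\theta_1,\theta_2)$. If $r_{1,\max}>r_{2,\min}$, as in Rayleigh fading, this quantity tends to $-\infty$ as $\theta_2\to\infty$. That shortcut therefore does not yield Case III, where the source exponent has to move with the rate.

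### B. Half-Duplex Relay

Suppose now that the source uses a fraction $\tau$ of each block and the relay uses the rest. The service rates become $\tau r_1$ and $(1-\tau)r_2$. We assume $\mathbb E\{r_j\}>0$ for both links and, as in [4], require

$$0<\tau<\tau_0=\frac{\mathbb E\{r_2\}}{\mathbb E\{r_1\}+\mathbb E\{r_2\}}. \tag{10}$$

For each such $\tau$, Theorem 1 gives an effective capacity $R_E^{(\tau)}$. The half-duplex effective capacity is $R_E^{\rm HD}=\sup_{0<\tau<\tau_0}R_E^{(\tau)}$.

For the scaled rates, $C_1(\theta_1)$, $C_2(\theta_2)$, and $S(\theta_1,\theta_2)$ become, respectively,

$$G(\tau)=-\frac{\Lambda_1(-\tau\theta_1)}{\theta_1},\qquad H(\tau)=-\frac{\Lambda_2(-(1-\tau)\theta_2)}{\theta_2},\qquad F(\tau)=\frac{\Lambda_1(\tau(\theta_2-\theta_1))-\Lambda_1(-\tau\theta_1)}{\theta_2}. \tag{11}$$

Each $\Lambda_j$ is continuous and strictly increasing. On $[0,1]$, therefore, $H$ decreases strictly to $0$, while $G$ and, for $\theta_1<\theta_2$, also $F$ increase strictly from $0$. Let $\tau^*$ and $\tau'$ be the unique solutions of $G=H$ and $F=H$. These are equations (49) and (50) of [4].

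*Theorem 2:*

**Case I**: If $\theta_1\ge\theta_2$, then $R_E^{\rm HD}=G(\min\{\tau_0,\tau^*\})$.

**Case II**: Let $\theta_1<\theta_2$. If $\tau'\ge\tau_0$, then $R_E^{\rm HD}=G(\tau_0)$. If $\tau'<\tau_0$, then

$$R_E^{\rm HD}=\sup_{\tau'\le\tau<\tau_0}R_E^{(\tau)}\ge G(\tau'). \tag{12}$$

*Proof:* Given in Appendix B.

This agrees with [4, Theorem 3], except that equality with $G(\tau')$ is claimed there in the last situation. The following example shows that the inequality can be strict.

### C. A Numerical Example

Let $TB=\mathrm{SNR}_1=\mathrm{SNR}_2=1$, let $z_1$ be uniform on $\{1,7\}$, and let $z_2=3$. Then $r_1$ is uniform on $\{1,3\}$, $r_2=2$, and $\tau_0=1/2$. Take $\theta_1=100$ and $\theta_2=1000$. For $s\ge0$,

$$\Lambda_1(s)\ge3s-\log2,\qquad s\le-\Lambda_1(-s)\le s+\log2. \tag{13}$$

Hence $F(\tau)\ge2.8\tau-0.001$, while $H(\tau)=2(1-\tau)$. It follows that $\tau'<0.417$ and

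$$G(\tau')\le\tau'+\frac{\log2}{100}<0.424. \tag{14}$$

Now take $\tau=R=0.49$. In every block the source can serve at least $0.49$ bits and the relay $1.02$ bits. Neither buffer builds up, so $R_E^{\rm HD}\ge0.49>G(\tau')$.

The gap does not depend on admitting infinite exponents. At the same $\tau$, the rate $R=-\Lambda_1(-\tau\theta_2)/\theta_2$ lies in $[0.49,0.491]$ and has $\tilde\theta=\theta_2$, so it is supported by Proposition 1a). Its relay exponent is finite because $3\tau>2(1-\tau)$.

The step of [4, Appendix B] that fails here is the assumption that $\tilde\theta=\theta_1$ is optimal. Giving the source more time than its own constraint requires smooths its output, and this can outweigh the time that the relay loses.

## IV. CONCLUSION

We have derived all five cases of the full-duplex two-hop effective capacity theorem from the identity (7), which expresses the effective bandwidth of the relay input as a chord slope. The same identity shows that the optimal source exponent in Case III.a is the only solution of its equation. For half-duplex relaying, we have confirmed the known formula when $\theta_1\ge\theta_2$ or $\tau'\ge\tau_0$. In the remaining case, we have shown that it is achievable but not always optimal.

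## APPENDIX

### A. Proof of Theorem 1

The difference $S(\theta_1,\theta)-C_2(\theta)$ is continuous in $\theta$. It is negative near $0$, because for $\theta\le\theta_1$ property (M) gives

$$S(\theta_1,\theta)\le C_1(\theta_1)\le\mathbb E\{r_1\}<\mathbb E\{r_2\}=C_2(0+).$$

It is strictly increasing unless $r_1$ and $r_2$ are both constant, in which case it is a negative constant. So it has at most one zero, and

$$\theta_2\le\bar\theta\iff S(\theta_1,\theta_2)\le C_2(\theta_2). \tag{15}$$

**Cases I, III.b, and III.c**: In Case I, $C_1(\theta_1)\le C_1(\theta_2)$. In the other two cases, $C_2(\theta_2)<C_1(\theta_2)\le C_1(\theta_1)$. Either way $U\le C_1(\theta_2)$, so $U$ is supported by Proposition 1a), and $R_E=U$ by Proposition 1c). This is the claim in Case I. In the other two cases $U=C_2(\theta_2)$. In Case III.b, $C_1$ takes this value exactly once as it decreases strictly to $r_{1,\min}$.

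**Case II**: By (15) and Proposition 1b), the rate $C_1(\theta_1)$ meets the relay constraint. It is also the largest rate that meets the source constraint.

**Case III.a**: By (15) and the hypothesis,

$$S(\theta_1,\theta_2)>C_2(\theta_2)\ge C_1(\theta_2)=S(\theta_2,\theta_2).$$

Thus $r_1$ is not constant, and the strictly decreasing function $S(\cdot,\theta_2)$ equals $C_2(\theta_2)$ at exactly one point $\tilde\theta^*$, which lies in $(\theta_1,\theta_2]$. The rate $C_1(\tilde\theta^*)$ is supported by Proposition 1b). Any larger rate that meets the source constraint is $C_1(t)$ for some $t\in[\theta_1,\tilde\theta^*)$. For such $t$ we have $S(t,\theta_2)>C_2(\theta_2)$, so the relay constraint fails. ∎

### B. Proof of Theorem 2

**Case I**: Theorem 1 gives $R_E^{(\tau)}=\min\{G(\tau),H(\tau)\}$. This minimum equals the increasing function $G$ up to $\tau^*$ and decreases afterwards. Its supremum over $\tau<\tau_0$ is therefore $G(\min\{\tau_0,\tau^*\})$.

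**Case II**: If $\tau\le\tau'$ and $\tau<\tau_0$, then $F(\tau)\le H(\tau)$. By (15), Case II of Theorem 1 applies and gives $R_E^{(\tau)}=G(\tau)$. Both assertions follow because $G$ is continuous and increasing. ∎
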